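\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\cb}{\partial_c}
\newcommand{\tb}{\partial_t}
\newcommand{\kb}{\partial_\kappa}
\newcommand{\fq}{\mathcal{FQ}}
\newcommand{\Nk}{\mathcal{N}_\kappa}

\title{An Explicit Metric on the Contracting Boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20F65, 20F67}
\keywords{contracting boundary, Morse boundary, sublinearly Morse boundary, visual metric}

\begin{document}

\begin{abstract}
We give a closed formula for a metric on the contracting boundary of a proper geodesic metric space that induces the topology of Cashen and Mackay. Quasi-isometries induce bi-Lipschitz maps, and the same formula metrizes all sublinearly Morse boundaries at once. For finitely generated groups with at least three boundary points, these metrics detect which boundary maps come from quasi-isometries. We also show that the contracting boundary of a non-hyperbolic group, if non-empty, has no complete metric, and that in general it has no metric with the invariance properties of a visual metric.
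\end{abstract}

\maketitle

\section{Introduction}

The boundary of a hyperbolic group carries more than a topology. It has visual metrics, which can be written down from the geometry of the group, and quasi-isometries distort these metrics in a controlled way. Much of the rigidity theory of hyperbolic groups rests on this fact.

For other spaces one can keep just the directions in which the space looks hyperbolic. This gives the contracting, or Morse, boundary $\cb X$ of Charney and Sultan \cite{CS} and Cordes \cite{Cor}. Cashen and Mackay \cite{CM} equipped it with the \emph{topology of fellow-travelling quasi-geodesics}, $\fq$. They proved that quasi-isometries induce homeomorphisms, and that $\fq$ is metrizable when $X$ is a Cayley graph. Qing, Rafi, and Tiozzo \cite{QRT} later constructed a metrizable boundary $\kb X$ for each proper geodesic space and each sublinear function $\kappa$. He \cite{He} identified $\partial_1X$ with $(\cb X,\fq)$, so $\fq$ is metrizable for all proper geodesic spaces.

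These results come from general metrization theorems. They give no usable formula for the distance between two points, and no estimate of how a quasi-isometry changes it. Cashen and Mackay \cite[Section~8]{CM} posed the problem of describing a compatible metric geometrically; see also \cite[Section~5]{Sur} and \cite{IM}. There are two partial results. Cordes and Hume \cite{CH} put a visual metric on each \emph{stratum}, that is, on the set of points with a given Morse gauge, but the visual parameter depends on the stratum. Incerti-Medici \cite{IM} gave an explicit metric for certain cube complexes, but it induces the topology of fellow-travelling geodesics, which in general differs from $\fq$.

In this paper we solve the problem for all proper geodesic spaces. Fix a basepoint $o$. Call a $1$--Lipschitz path $\gamma$ an \emph{$L$--path} if $|s-t|\le L\,(d(\gamma_s,\gamma_t)+1)$ for all $s$ and $t$. For $\zeta,\eta\in\cb X$, let $\Lambda_o(\zeta,\eta)$ be the least $L\geq1$ for which some bi-infinite $L$--path runs from $\zeta$ to $\eta$ through $o$, or $\infty$ if there is none. Our main result, Theorem~\ref{thm:main} together with Corollary~\ref{cor:main}, is that
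\[
d_o(\zeta,\eta):=\frac{1}{1+\Lambda_o(\zeta,\eta)}
\]
is a metric, that it induces $\fq$, and that \emph{quasi-isometries induce bi-Lipschitz maps}, with constants depending only on the quasi-isometry constants. We call $d_o$ the \emph{transit metric}. The formula involves no Morse gauge, no visual parameter, and no infimum over chains.

The triangle inequality holds in every geodesic space, for the following reason. It is well known that a quasi-geodesic can be joined to a point $z$ by a shortest geodesic to make two new quasi-geodesics. An $L$--path becomes two $(2L+1)$--paths, so each receives half of the quantity $1/(1+L)$. We observe that if we add a linear term to the distance being minimized, then $1/(1+L)$ can be shared between the two paths in any proportion we like. One of the two still passes through $o$.

\begin{example}
In a tree, $\Lambda_o(\zeta,\eta)=\max\{1,2\ell\}$, where $\ell$ is the length of the common part of the rays from $o$ to $\zeta$ and $\eta$.

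Now take a line $\alpha$ with $\alpha_0=o$ and positive end $\zeta$. For each $n\geq1$ join $\alpha_{-n}$ to $\alpha_n$ by an arc of length $3n^2$, and attach a ray with end $\eta_n$ to the point of this arc at distance $n^2$ from $\alpha_n$. All these ends are contracting. The geodesic from $o$ to $\eta_n$ heads towards $\zeta$ for time $n$. However, the path from $\zeta$ through $o$ and $\alpha_{-n}$ to $\eta_n$ is a $4$--path, so $d_o(\zeta,\eta_n)\geq 1/5$. Shortcuts of this kind are what make the topology defined by geodesics alone unstable; see \cite{Cas,IM}.
\end{example}

The construction gives more than a metric on $\cb X$. It attaches to every geodesic space a complete metric space $\tb X$, invariant up to bi-Lipschitz equivalence. When $X$ is proper, $\tb X$ is separable and contains every $\kb X$ as a topological subspace (Theorem~\ref{thm:kappa}). For groups the invariance has a converse: a bijection of contracting boundaries comes from a quasi-isometry exactly when it is uniformly bi-Lipschitz after matching up basepoints (Theorem~\ref{thm:rigid}).

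The transit metric differs from a visual metric in two respects, and neither can be remedied in general. First, it need not be complete on $\cb X$. We show that a non-empty contracting boundary of a non-hyperbolic group is meagre in itself, so no compatible metric is complete (Theorem~\ref{thm:baire}). Second, on the boundary of a hyperbolic space it decays like the reciprocal of the Gromov product, rather than exponentially. Ideally, the visual metrics of Cordes and Hume could be assembled into a single metric for which quasi-isometries are quasisymmetric, or H\"older, and the group acts by uniformly quasi-M\"obius maps. We construct a finitely generated group for which each of these three requirements is impossible (Theorem~\ref{thm:novisual}).

After recalling earlier results in Section~\ref{sec:prelim}, we construct the metric in Section~\ref{sec:metric} and prove its invariance in Section~\ref{sec:qi}. In Section~\ref{sec:compare} we identify its topology. The converse to invariance is in Section~\ref{sec:rigid}, and the two negative results are in Sections~\ref{sec:complete} and~\ref{sec:visual}.

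\section{Preliminaries}\label{sec:prelim}

Throughout, $X$ is a geodesic metric space with basepoint $o$. We write $|x|:=d(o,x)$ and $(x\cdot y)_o:=\frac12(|x|+|y|-d(x,y))$. For paths, $\gamma_t$ means $\gamma(t)$, and $\gamma+\sigma$ and $\bar\gamma$ are concatenation and reversal. A \emph{$(K,C)$--quasi-isometric embedding} $\phi$, where $K\geq1$ and $C\geq0$, satisfies $d(x,y)/K-C\le d(\phi x,\phi y)\le Kd(x,y)+C$. It is a \emph{$(K,C)$--quasi-isometry} if its image is $C$--dense. A finitely generated group is identified with a Cayley graph, based at $1$.

A set is \emph{$\mu$--Morse} if each $(K,C)$--quasi-geodesic with endpoints on it stays within $\mu(K,C)$ of it. In a proper space a closed set is Morse if and only if it is $\rho$--contracting for some sublinear $\rho$, and each of $\mu$ and $\rho$ can be bounded in terms of the other \cite{ACGH1}. We will not need the definition of contraction. Subrays of a Morse geodesic ray are uniformly Morse \cite[Lemma~3.6]{CM}.

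For the rest of this section $X$ is proper. The \emph{contracting boundary} $\cb X$ is the set of contracting quasi-geodesic rays based at $o$, up to finite Hausdorff distance. Each $\zeta\in\cb X$ contains a geodesic ray $\alpha^\zeta$, which is $\rho_\zeta$--contracting for some $\rho_\zeta$. Cashen and Mackay define a constant $\theta(\rho,K,C)\geq\max\{3C,3K^2\}$, which they call $\kappa$. Let $U(\zeta,r)$ be the set of $\eta\in\cb X$ such that, for all $K$ and $C$, each continuous $(K,C)$--quasi-geodesic ray $\beta\in\eta$ satisfies
\[
d(\beta,\alpha^\zeta_{[r,\infty)})\le\theta(\rho_\zeta,K,C).
\]
These sets, for $r\geq1$, form a neighborhood basis at $\zeta$ for $\fq$ \cite[Proposition~5.5]{CM}.

\begin{lemma}[{\cite[Lemma~4.6]{CM}}]\label{lem:CM}
There is a function $\lambda(\rho,K,C)$, non-decreasing in $K$ and $C$, with the following property. Let $\alpha$ be a $\rho$--contracting geodesic ray and $\beta$ a continuous $(K,C)$--quasi-geodesic ray, both based at $o$. If $d(\alpha_R,\beta)\le J$, then $d(\alpha_s,\beta)\le\theta(\rho,K,C)$ for some $s\geq R-2J-\lambda(\rho,K,C)$.
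\end{lemma}

Next we recall the boundaries of \cite{QRT}. Let $\kappa\colon[0,\infty)\to[1,\infty)$ be non-decreasing, concave, and sublinear. Rays are now continuous and based at $o$. Put
\[
\Nk(\alpha,m):=\{x\in X\mid d(x,\alpha)\le m\kappa(|x|)\}.
\]
Let $\beta\langle r\rangle$ be the first point of $\beta$ at distance $r$ from $o$, and let $\beta|_r$ be the initial segment ending there. Quasi-geodesic rays $\beta$ and $\beta'$ are \emph{equivalent} if $d(\beta\langle r\rangle,\beta'\langle r\rangle)/r\to0$.

A quasi-geodesic ray $\alpha$ is \emph{$\kappa$--Morse}, with gauge $m(K,C)\geq\max\{K,C\}$, if for every sublinear $\kappa'$ and every $r>0$ there is an $R$ such that the following holds. Whenever $\beta$ is a $(K,C)$--quasi-geodesic ray with $m(K,C)\le r/(2\kappa(r))$ and $d(\beta\langle R\rangle,\alpha)\le\kappa'(R)$, we have $\beta|_r\subset\Nk(\alpha,m(K,C))$. The \emph{$\kappa$--Morse boundary} $\kb X$ is the set of equivalence classes of such rays. We use two facts from \cite[Lemma~3.4 and Section~4]{QRT}.
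\begin{enumerate}
\item[(Q1)] If $\alpha$ is $\kappa$--Morse with gauge $m$, then every $(K,C)$--quasi-geodesic ray equivalent to $\alpha$ is $\kappa$--Morse and lies in $\Nk(\alpha,m(K,C))$.
\item[(Q2)] Each $\zeta\in\kb X$ contains a geodesic ray $\alpha$. Let $m$ be its gauge. Let $U_\kappa(\alpha,r)$ be the set of $\eta\in\kb X$ such that $\beta|_r\subset\Nk(\alpha,m(K,C))$ for every $(K,C)$--quasi-geodesic ray $\beta\in\eta$ with $m(K,C)\le r/(2\kappa(r))$. These sets form a neighborhood basis at $\zeta$.
\end{enumerate}

\section{The transit metric}\label{sec:metric}

In this section and the next, $X$ need not be proper.

\begin{definition}
For $L\geq1$, an \emph{$L$--path} is a $1$--Lipschitz map $\gamma$ from a closed interval to $X$ such that $|s-t|\le L\,(d(\gamma_s,\gamma_t)+1)$ for all $s$ and $t$. For $x,y\in X$, let $\Lambda_o(x,y)$ be the infimum of those $L$ for which there is an $L$--path from $x$ to $y$ passing through $o$. Put
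\[
D_o(x,y):=\frac1{1+\Lambda_o(x,y)}.
\]
\end{definition}

An $L$--path is a continuous $(L,1)$--quasi-geodesic, and a geodesic is a $1$--path. We parameterize paths through $o$ so that $\gamma_0=o$. The \emph{halves} of such a path are $t\mapsto\gamma_{-t}$ and $t\mapsto\gamma_t$, for $t\geq0$.

\begin{theorem}\label{thm:triangle}
For all $x,y,z\in X$ we have $D_o(x,y)\le D_o(x,z)+D_o(z,y)$.
\end{theorem}

The proof depends on the next lemma. Its case $L_1=L_2=2L+1$ is the familiar closest point surgery, used for instance in \cite[Lemma~5.8]{CM} and \cite{QR}. The point is to allow $L_1\neq L_2$.

\begin{lemma}[Splitting]\label{lem:split}
Let $\gamma\colon[a,b]\to X$ be an $L$--path and let $z\in X$. Suppose $L_1,L_2>L$ satisfy
\[
\frac1{1+L_1}+\frac1{1+L_2}=\frac1{1+L}.
\]
Then there is a $t_0\in[a,b]$ such that, for any geodesic $\sigma$ from $\gamma_{t_0}$ to $z$, the path $\gamma_{[a,t_0]}+\sigma$ is an $L_1$--path and $\bar\sigma+\gamma_{[t_0,b]}$ is an $L_2$--path.
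\end{lemma}

\begin{proof}
Put $w:=(1+L)/(1+L_1)\in(0,1)$ and $c:=(2w-1)/L\in(-1,1)$. Let $t_0$ minimize the function $t\mapsto d(z,\gamma_t)+ct$.

For $\gamma_{[a,t_0]}+\sigma$ we only have to check pairs of points $\gamma_t$ and $\sigma_r$ with $t\le t_0$. Put $u:=t_0-t$ and $\Delta:=d(\gamma_t,\sigma_r)$. By the choice of $t_0$,
\[
d(z,\gamma_{t_0})+cu\le d(z,\gamma_t)\le d(z,\gamma_{t_0})-r+\Delta,
\]
so $r\le\Delta-cu$. Since $\gamma$ is an $L$--path,
\[
u\le L(\Delta+r+1)\le L(2\Delta+1)-Lcu.
\]
As $1+Lc=2w$, this says $u\le\frac Lw(\Delta+\frac12)$. Finally, $(1-c)L/w=L_1-1$, so
\[
u+r\le\Delta+(1-c)u\le\Delta+(L_1-1)(\Delta+\tfrac12)\le L_1(\Delta+1).
\]

Reversing $\gamma$ replaces $c$ by $-c$, and hence $w$ by $1-w=(1+L)/(1+L_2)$. So the same computation applies to the second path.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:triangle}]
If the inequality fails, there is an $L$--path from $x$ to $y$ through $o$ with $1/(1+L)>D_o(x,z)+D_o(z,y)$. Choose $L_1$ and $L_2$ as in Lemma~\ref{lem:split} with $1/(1+L_1)>D_o(x,z)$ and $1/(1+L_2)>D_o(z,y)$. We obtain an $L_1$--path from $x$ to $z$ and an $L_2$--path from $z$ to $y$. One of them passes through $o$, contradicting the definition of $D_o(x,z)$ or of $D_o(z,y)$.
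\end{proof}

\begin{lemma}\label{lem:est}
For all $x,y,y',p\in X$:
\begin{enumerate}
\item $\dfrac{|x|+|y|}{d(x,y)+1}\le\Lambda_o(x,y)\le\max\{1,2(x\cdot y)_o\}$.
\item $D_o(x,y)\le(1+d(y,y'))\,D_o(x,y')$.
\item $D_o(x,y)\le(1+2d(o,p))\,D_p(x,y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) A $1$--Lipschitz path from $x$ to $y$ through $o$ takes time at least $|x|+|y|$, which gives the lower bound. For the upper bound, concatenate geodesics from $x$ to $o$ and from $o$ to $y$. Along this path $|s-t|\le d(\gamma_s,\gamma_t)+2(x\cdot y)_o$.

(2) Append a geodesic of length $r:=d(y,y')$ to an $L$--path ending at $y$. Two points of the new path at distance $\Delta$ have parameters differing by at most $L(\Delta+r+1)+r$. So it is an $L'$--path with $1+L'=(1+L)(1+r)$.

(3) At $o$, insert a geodesic of length $r:=d(o,p)$ to $p$ and its reverse. The bound on parameters becomes $L(\Delta+r+1)+2r$, so we get an $L'$--path with $1+L'\le(1+L)(1+2r)$.
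\end{proof}

The next lemma says that when $D_o(x,z)$ is small, paths to $x$ can be diverted to $z$ after a long time. Diverting quasi-geodesics at a controlled cost is also the idea behind the quasi-redirecting boundary of Qing and Rafi \cite{QR}.

\begin{lemma}[Diverting]\label{lem:divert}
Let $\gamma$ be an $L$--path from $o$ to $x$, and let $z\in X$. There is a $(2L+1)$--path from $o$ to $z$ that agrees with $\gamma$ on $[0,t_0]$, where
\[
1+2t_0\geq\frac1{(2L+2)D_o(x,z)}.
\]
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:split} with $L_1=L_2=2L+1$. The first path is the one we want. The second joins $z$ to $x$ through $p:=\gamma_{t_0}$, and $|p|\le t_0$. By Lemma~\ref{lem:est}(3), we have $1/(2L+2)\le D_p(x,z)\le(1+2t_0)D_o(x,z)$.
\end{proof}

\begin{definition}
A sequence $(x_n)$ in $X$ is \emph{fundamental} if $D_o(x_m,x_n)\to0$ as $m,n\to\infty$. Two fundamental sequences $(x_n)$ and $(y_n)$ are equivalent if $D_o(x_n,y_n)\to0$. The \emph{transit boundary} $\tb X$ is the set of equivalence classes.
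\end{definition}

By Theorem~\ref{thm:triangle}, $D_o$ extends to $X\cup\tb X$ by taking limits, and the extension satisfies the triangle inequality. We extend $\Lambda_o=1/D_o-1$ accordingly. The restriction of $D_o$ to $\tb X$ is a metric, the \emph{transit metric} $d_o$. By Lemma~\ref{lem:est}(3), the set $\tb X$ does not depend on $o$, and $d_o$ and $d_p$ are $(1+2d(o,p))$--bi-Lipschitz equivalent.

For $\zeta\in\tb X$, write $x_n\to\zeta$ if $D_o(x_n,\zeta)\to0$. Lemma~\ref{lem:est}(1) shows that $D_o(x,\cdot)\geq1/(2+2|x|)$, so $x_n\to\zeta$ implies $|x_n|\to\infty$. It also shows:
\begin{equation}\label{eq:track}
\text{if }x_n\to\zeta\text{ and }d(x_n,y_n)/|x_n|\to0\text{, then }y_n\to\zeta.
\end{equation}

\begin{proposition}
The space $(\tb X,d_o)$ is complete. It is separable if $X$ is.
\end{proposition}

\begin{proof}
Given a Cauchy sequence $(\zeta_n)$, choose $x_n\in X$ with $D_o(x_n,\zeta_n)<1/n$. Then $(x_n)$ is fundamental, and its class is the limit of $(\zeta_n)$.

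Let $Q\subset X$ be countable and dense. By \eqref{eq:track}, each boundary point is a limit of points of $Q$. For each $q\in Q$ and $k\in\mathbb N$ choose, if possible, a boundary point $\zeta$ with $D_o(q,\zeta)<1/k$. The chosen points are dense.
\end{proof}

\section{Quasi-isometry invariance}\label{sec:qi}

\begin{theorem}\label{thm:qi}
A $(K,C)$--quasi-isometry $\phi\colon X\to X'$ between geodesic metric spaces induces a bi-Lipschitz bijection $(\tb X,d_o)\to(\tb X',d_{\phi(o)})$. The bi-Lipschitz constant depends only on $K$ and $C$.
\end{theorem}

We use the usual taming of quasi-geodesics, keeping track of the fact that the loss is linear in $L$.

\begin{lemma}\label{lem:tame}
Let $\phi\colon X\to X'$ be a $(K,C)$--quasi-isometric embedding, and put $M:=12(K+C)^3$. For each $L$--path $\gamma$ through $o$ there is an $ML$--path $\gamma'$ through $\phi(o)$ that has the same endpoints as $\phi\circ\gamma$ and lies at Hausdorff distance less than $M$ from it.

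In particular, a $(K,C)$--quasi-geodesic ray based at $o$ lies at Hausdorff distance less than $M$ from an $M$--path ray based at $o$.
\end{lemma}

\begin{proof}
Extend $\gamma$ by constant paths so that the finite endpoints of its domain are integers. It is then a $3L$--path. Let $B:=K+C$. Set $\gamma'_{Bn}:=\phi(\gamma_n)$ for integers $n$, and interpolate by constant speed geodesics. Then $\gamma'$ is $1$--Lipschitz and lies within Hausdorff distance $B$ of $\phi\circ\gamma$.

Given $s$ and $t$, put $\Delta:=d(\gamma'_s,\gamma'_t)$ and choose integers $m$ and $n$ nearest to $s/B$ and $t/B$. Then $d(\gamma_m,\gamma_n)\le K(\Delta+B+C)\le B\Delta+2B^2$, so
\[
|s-t|\le B(|m-n|+1)\le B\bigl(3L(B\Delta+2B^2+1)+1\bigr)\le ML(\Delta+1).
\]
For the last statement, take $\phi$ to be the ray and $\gamma$ the identity map of $[0,\infty)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:qi}]
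Lemma~\ref{lem:tame} gives $D_o(x,y)\le MD_{\phi o}(\phi x,\phi y)$. Let $\psi$ be a quasi-isometry inverse of $\phi$, with corresponding constant $M'$, such that $\psi\phi$ and $\phi\psi$ move points by at most $E$. We can take $M'$ and $E$ to depend only on $K$ and $C$. By Lemmas~\ref{lem:tame} and~\ref{lem:est},
\[
D_{\phi o}(\phi x,\phi y)\le M'D_{\psi\phi o}(\psi\phi x,\psi\phi y)\le M'(1+E)^2(1+2E)D_o(x,y).
\]
Thus $\phi$ induces a bi-Lipschitz embedding of transit boundaries. The same holds for $\psi$, and the two maps are mutually inverse by \eqref{eq:track}.
\end{proof}

\section{Comparison to other topologies}\label{sec:compare}

In this section $X$ is proper.

\begin{theorem}\label{thm:main}
Every contracting quasi-geodesic ray converges to a point of $\tb X$, and this identifies $\cb X$ with a subset of $\tb X$. For distinct $\zeta,\eta\in\cb X$, the number $\Lambda_o(\zeta,\eta)$ is the least $L$ for which there is a bi-infinite $L$--path through $o$ with one half in $\zeta$ and the other in $\eta$. For $\zeta=\eta$ there is no such path. The topology that $d_o$ induces on $\cb X$ is $\fq$.
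\end{theorem}

Quasi-isometries take contracting rays to contracting rays, so Theorem~\ref{thm:qi} gives:

\begin{corollary}\label{cor:main}
A $(K,C)$--quasi-isometry $\phi\colon X\to X'$ of proper geodesic spaces induces a bi-Lipschitz homeomorphism $(\cb X,d_o)\to(\cb X',d_{\phi(o)})$, with constant depending only on $K$ and $C$. An isometry $g$ of $X$ acts on $(\cb X,d_o)$ as a $(1+2d(o,go))$--bi-Lipschitz map.
\end{corollary}

\begin{theorem}\label{thm:kappa}
For every $\kappa$, each $\kappa$--Morse quasi-geodesic ray converges to a point of $\tb X$, and this defines a topological embedding $\kb X\to\tb X$. Thus a single metric on $\bigcup_\kappa\kb X$ induces the topology of every $\kb X$.
\end{theorem}

The two theorems have a common core, which we treat first. Let $\alpha$ be a geodesic ray based at $o$. If $x\in\Nk(\alpha,m)$ and $|x|=r$, then $d(x,\alpha_r)\le2m\kappa(r)$. Consequently, if each half of an $L$--path through $o$ contains a point of $\Nk(\alpha,m)$ at distance $r$ from $o$, then
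\begin{equation}\label{eq:sep}
2r\le L\,(4m\kappa(r)+1).
\end{equation}
For fixed $L$ and $m$, this inequality fails for all large $r$. Note also that an $L$--path starting at $o$ is at distance at least $r$ from $o$ at all times $t\geq L(r+1)$.

\begin{definition}
A geodesic ray $\alpha$ based at $o$ is \emph{$\kappa$--stable} if for each $L$ there is an $m_L$ such that, for all $s$, every $L$--path $\gamma$ from $o$ to $\alpha_s$ satisfies $\gamma_{[0,s]}\subset\Nk(\alpha,m_L)$.
\end{definition}

A contracting geodesic ray is Morse, so it is $\kappa$--stable for $\kappa\equiv1$.

\begin{lemma}\label{lem:stable}
A $\kappa$--Morse geodesic ray $\alpha$ is $\kappa$--stable.
\end{lemma}

\begin{proof}
Let $\gamma$ be an $L$--path from $o$ to $\alpha_s$. The function $f(n):=d(\alpha_n,\gamma)-n$ is non-increasing and bounded below. Choose $n\geq s$ with $f(n)\le\inf f+1$, and let $\gamma_{t_0}$ be a closest point of $\gamma$ to $\alpha_n$. Then $n-t_0\le d(\gamma_{t_0},\alpha_n)\le n-s$, so $t_0\geq s$.

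Let $\sigma$ be a geodesic from $\gamma_{t_0}$ to $\alpha_n$ followed by $\alpha_{[n,\infty)}$. By the choice of $n$ we have $r-1\le d(\sigma_r,\gamma)\le r$ for all $r$. In particular, $\sigma$ is a $1$--path. For $t\le t_0$ and $\Delta:=d(\gamma_t,\sigma_r)$ we get $r\le\Delta+1$ and $t_0-t\le L(\Delta+r+1)\le2L(\Delta+1)$. So $\gamma_{[0,t_0]}+\sigma$ is a $(2L+1)$--path. It shares a tail with $\alpha$, so it lies in $\Nk(\alpha,m(2L+1,1))$ by (Q1).
\end{proof}

\begin{proposition}\label{prop:core}
Let $\alpha$ and $\alpha'$ be $\kappa$--stable rays, and let $m_L$ be the constants for $\alpha$.
\begin{enumerate}
\item The rays $\alpha$ and $\alpha'$ converge to points $\zeta$ and $\zeta'$ of $\tb X$.
\item For all $L$ and $T$ there is an $\epsilon>0$ such that the following holds. If an $L$--path $\gamma$ starting at $o$ contains a point $x$ with $D_o(x,\zeta)<\epsilon$, then $\gamma_{[0,T]}\subset\Nk(\alpha,m_{2L+1})$.
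\item $\zeta=\zeta'$ if and only if $\alpha'\subset\Nk(\alpha,m)$ for some $m$.
\item $\Lambda_o(\zeta,\zeta')\le L$ if and only if there is a bi-infinite $L$--path through $o$ whose halves lie in $\Nk(\alpha,m)$ and $\Nk(\alpha',m')$, respectively, for some $m$ and $m'$. In this case we can take $m=m_{L+1}$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Given $L$, choose $r$ so that \eqref{eq:sep} fails for $m=m_L$. Let $s,s'\geq L(r+1)$. Each half of an $L$--path from $\alpha_s$ to $\alpha_{s'}$ through $o$ would reach distance $r$ from $o$ by time $L(r+1)$, and so would do so inside $\Nk(\alpha,m_L)$. Hence there is no such path, and $\Lambda_o(\alpha_s,\alpha_{s'})\geq L$.

(2) Take $\epsilon:=1/(4(L+1)(2T+1))$. Choose $s\geq T$ with $D_o(\alpha_s,\zeta)<\epsilon$. Then $D_o(x,\alpha_s)<2\epsilon$. By Lemma~\ref{lem:divert}, $\gamma_{[0,T]}$ is an initial segment of a $(2L+1)$--path from $o$ to $\alpha_s$.

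(3) If $\zeta=\zeta'$, apply (2) to $\gamma=\alpha'$ for every $T$. The converse follows from \eqref{eq:track}.

(4) The halves of such a path converge to $\zeta$ and $\zeta'$ by \eqref{eq:track}, so $\Lambda_o(\zeta,\zeta')\le L$. Conversely, suppose $\Lambda_o(\zeta,\zeta')\le L$. For large $n$ there are $L_n$--paths from $\alpha_n$ to $\alpha'_n$ through $o$, with $L_n\le L+1$ and $L_n\to L$. By the Arzel\`a--Ascoli theorem, a subsequence converges to a bi-infinite $L$--path. Its halves lie in the required closed sets by stability.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $\kappa\equiv1$. A quasi-geodesic ray in $\zeta\in\cb X$ has the same limit as $\alpha^\zeta$, by \eqref{eq:track}. A continuous quasi-geodesic ray based at $o$ that lies in a bounded neighborhood of $\alpha^\zeta$ meets every sphere about $o$, so it belongs to $\zeta$. Hence everything except the statement about the topology follows from Proposition~\ref{prop:core}. Fix $\zeta$, and put $\alpha:=\alpha^\zeta$ and $\rho:=\rho_\zeta$.

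\emph{Every ball about $\zeta$ contains some $U(\zeta,r)$.}
Fix $L$, and suppose that $\eta\in U(\zeta,r)$ and $\Lambda_o(\zeta,\eta)\le L$. Take the $L$--path given by Proposition~\ref{prop:core}(4). Its positive half is a continuous $(L,1)$--quasi-geodesic ray in $\eta$. So it contains a point $x$ within $\theta':=\theta(\rho,L,1)+1$ of $\alpha_{[r,\infty)}$, and $|x|\geq r-\theta'$. The negative half contains a point at distance $|x|$ from $o$ that lies within $m_{L+1}$ of $\alpha$. By \eqref{eq:sep}, $|x|$, and hence $r$, is bounded independently of $\eta$. Thus for large $r$ every $\eta\in U(\zeta,r)$ has $\Lambda_o(\zeta,\eta)>L$.

\emph{Every $U(\zeta,r)$ contains a ball about $\zeta$.}
Put
\[
M:=12(2r)^3,\qquad J:=2m_{2M+1}+M,\qquad R:=r+2J+\lambda(\rho,r,r).
\]
Let $\epsilon$ be given by Proposition~\ref{prop:core}(2) for $L=M$ and $T=M(R+1)$. Suppose $d_o(\zeta,\eta)<\epsilon$, and let $\beta\in\eta$ be a continuous $(K,C)$--quasi-geodesic ray. We must show $d(\beta,\alpha_{[r,\infty)})\le\theta(\rho,K,C)$.

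If $\theta(\rho,K,C)\geq r$ this holds because $o\in\beta$. Otherwise $K,C\le r$, and Lemma~\ref{lem:tame} gives an $M$--path ray $\gamma$ based at $o$ within Hausdorff distance $M$ of $\beta$. Since $\gamma$ converges to $\eta$, the segment $\gamma_{[0,T]}$ stays within $m_{2M+1}$ of $\alpha$. This segment contains a point at distance $R$ from $o$, so $d(\alpha_R,\beta)\le J$. Now Lemma~\ref{lem:CM} gives the required inequality.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kappa}]
By (Q2), Lemma~\ref{lem:stable}, and Proposition~\ref{prop:core}, each class contains a geodesic ray that converges in $\tb X$, and distinct classes give distinct limits. By (Q1) and \eqref{eq:track}, all rays in a class have the same limit. Fix $\zeta\in\kb X$ and a geodesic ray $\alpha\in\zeta$ with gauge $m(\cdot,\cdot)$.

Fix $L$. Let $r$ be so large that $m(L,1)\le r/(2\kappa(r))$ and that \eqref{eq:sep} fails for the constant $\max\{m(L,1),m_{L+1}\}$. Suppose that $\eta\in U_\kappa(\alpha,r)$ and $\Lambda_o(\zeta,\eta)\le L$. The positive half $\beta$ of the path given by Proposition~\ref{prop:core}(4) belongs to $\eta$, so $\beta\langle r\rangle\in\Nk(\alpha,m(L,1))$. The negative half lies in $\Nk(\alpha,m_{L+1})$. This contradicts the choice of $r$. Thus every ball about $\zeta$ contains some $U_\kappa(\alpha,r)$.

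Conversely, fix $r\geq1$. Put $M:=12(2r)^3$ and $\kappa'(R):=M+m_{2M+1}\kappa(R+M)$. Let $R$ be given by the definition of $\kappa$--Morse for $\kappa'$ and $r$. Let $\epsilon$ be given by Proposition~\ref{prop:core}(2) for $L=M$ and $T=M(R+M+1)$.

Suppose $d_o(\zeta,\eta)<\epsilon$, and let $\beta\in\eta$ be a $(K,C)$--quasi-geodesic ray with $m(K,C)\le r/(2\kappa(r))$. Then $K,C\le r$, so $\beta$ is within Hausdorff distance $M$ of an $M$--path ray $\gamma$ based at $o$, and $\gamma$ converges to $\eta$. The point $\beta\langle R\rangle$ is within $M$ of some $\gamma_t$. Since $|\gamma_t|\le R+M$, we have $t\le T$, so $\gamma_t\in\Nk(\alpha,m_{2M+1})$. Therefore $d(\beta\langle R\rangle,\alpha)\le\kappa'(R)$, which implies $\beta|_r\subset\Nk(\alpha,m(K,C))$. Thus $\eta\in U_\kappa(\alpha,r)$.
\end{proof}

\section{Rigidity for group boundaries}\label{sec:rigid}

Let $G$ and $G'$ be finitely generated groups, and let $h\colon\cb G\to\cb G'$ be a bijection. Say that $p\in G$ and $p'\in G'$ are \emph{$K$--matched} if $h\colon(\cb G,d_p)\to(\cb G',d_{p'})$ is $K$--bi-Lipschitz.

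\begin{theorem}\label{thm:rigid}
Suppose $\cb G$ has at least three points. Then $h$ is induced by a quasi-isometry if and only if there is a $K$ such that every element of either group is $K$--matched with some element of the other.
\end{theorem}

The model for such results is Paulin's theorem for hyperbolic groups \cite{Pau}. Charney, Cordes, and Murray \cite{CCM} proved a version for Morse boundaries, and Han and Liu \cite{HL} give more recent ones. The hypotheses there are imposed one Morse gauge at a time, whereas Theorem~\ref{thm:rigid} makes no reference to gauges.

\begin{lemma}\label{lem:near}
Let $\alpha$ and $\alpha'$ be $\mu$--Morse geodesic rays with a common origin $q$, converging to $\zeta$ and $\zeta'$. If $d_p(\zeta,\zeta')\geq\epsilon>0$, then $d(p,\alpha\cup\alpha')\le\mu(2/\epsilon+1,1)$.
\end{lemma}

\begin{proof}
Put $L:=1/\epsilon$. For large $n$ there is an $L$--path from $\alpha_n$ to $\alpha'_n$ through $p$. Apply Lemma~\ref{lem:split} with $z=q$ and $L_1=L_2=2L+1$. Then $p$ lies on a $(2L+1)$--path with both endpoints on $\alpha$ or both on $\alpha'$.
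\end{proof}

We will also use the following consequence of \eqref{eq:track}: if two geodesic rays converge to different points of $\tb X$, then for each $R$ their $R$--neighborhoods have bounded intersection.

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
If $h$ is induced by a quasi-isometry $\phi\colon G\to G'$, then each $p$ is uniformly matched with $\phi(p)$ by Corollary~\ref{cor:main}. By Lemma~\ref{lem:est}(3), it is also uniformly matched with all elements at a given bounded distance from $\phi(p)$. This proves one direction.

For the converse, we first claim that if $d_q\geq d_p/A$ on $\cb G$, then $d(p,q)$ is bounded in terms of $A$. By translating we may assume $p=1$. Fix three distinct points of $\cb G$ and geodesic rays from $1$ to them. By Lemma~\ref{lem:near}, for each two of the rays, $q$ is within some $R=R(A)$ of their union. So $q$ is within $R$ of two different rays, which confines it to a bounded set. The claim holds in $G'$ too.

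For $p\in G$ and $p'\in G'$, choose elements $\phi(p)\in G'$ and $\psi(p')\in G$ that are $K$--matched with them. If $p$ and $q$ are adjacent, then $d_p$ and $d_q$ are $3$--bi-Lipschitz equivalent, so $d_{\phi p}$ and $d_{\phi q}$ are $3K^2$--bi-Lipschitz equivalent. By the claim $\phi$ is Lipschitz, and likewise so is $\psi$. The metrics $d_{\psi\phi p}$ and $d_p$ are $K^2$--bi-Lipschitz equivalent, so $\psi\phi$ is at bounded distance from the identity, and likewise so is $\phi\psi$. Thus $\phi$ is a quasi-isometry.

By Corollary~\ref{cor:main}, the bijection $f:=(\cb\phi)^{-1}\circ h$ of $\cb G$ is bi-Lipschitz for every $d_p$, with a constant independent of $p$. Take distinct $\zeta,\eta\in\cb G$, and put $p_n:=\alpha^\zeta_n$. By Theorem~\ref{thm:main}, for some $L$ there is an $L$--path from $\zeta$ to $\eta$ that passes at bounded distance from every $p_n$. By Lemma~\ref{lem:est}(3), $d_{p_n}(\zeta,\eta)$ is bounded away from zero. Hence so is $d_{p_n}(f\zeta,f\eta)$. By Lemma~\ref{lem:near}, the $p_n$ lie in a bounded neighborhood of $\alpha^{f\zeta}\cup\alpha^{f\eta}$, so $\zeta\in\{f\zeta,f\eta\}$. There are at least two choices of $\eta$, and $f$ is injective, so $f\zeta=\zeta$. Therefore $h=\cb\phi$.
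\end{proof}

\section{Completeness}\label{sec:complete}

The equivalence of the first two conditions below is part of \cite[Theorem~10.1]{CM}; for the direct limit topology it is due to Cordes and Durham \cite{CD}. We show that compactness can be weakened considerably.

\begin{theorem}\label{thm:baire}
Let $G$ be a finitely generated group with non-empty contracting boundary, and give $\cb G$ the topology $\fq$. The following are equivalent:
\begin{enumerate}
\item $G$ is hyperbolic.
\item $\cb G$ is compact.
\item $\cb G$ is completely metrizable.
\item $\cb G$ is not a countable union of nowhere dense subsets.
\end{enumerate}
\end{theorem}

\begin{proof}
If $G$ is hyperbolic then $\cb G$ is its Gromov boundary, which is compact. A compact metric space is complete, and (3) implies (4) by Baire's theorem.

Assume (4). We may suppose that $G$ is not virtually cyclic, so that $\cb G$ is infinite \cite[Proposition~8.1]{CM}. Fix distinct $\xi_1,\xi_2,\xi_3\in\cb G$. Let $c$ be the least $d_1$--distance between two of them, and put $L:=2/c$.

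Call a contracting geodesic ray $\alpha$ based at $1$ \emph{$k$--good} if every $(2L+1)$--path from $1$ to a point of $\alpha$ stays within $k$ of $\alpha$. Let $Y_k\subset G$ be the union of the $k$--good rays, and let $Z_k\subset\cb G$ be the set of their limits. The sets $Z_k$, for $k\in\mathbb N$, cover $\cb G$. So for some $k$ the closure of $Z_k$ contains an open ball $B$, with center $\zeta$ and radius $\epsilon$, say.

\emph{Every finite set $E$ of elements of $G$ has a translate within $k$ of $Y_k$.}
Put $g_n:=\alpha^\zeta_n$, and let $x\in E$. The rays $\alpha^\zeta_{[n,\infty)}$ and $g_n\alpha^{x\xi_i}$ start at $g_n$ and are Morse with a gauge independent of $n$. If $g_nx\xi_i\notin B$, then Lemma~\ref{lem:near} shows that $1$ is within some $R$ of their union, where $R$ is independent of $n$. For $n>R$ this means that $g_n^{-1}$ is within $R$ of $\alpha^{x\xi_i}$. When $n$ is large, that can hold for at most one $i$. So there is a $g\in G$ such that, for every $x\in E$, at least two of the points $gx\xi_i$ lie in $B$.

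These two points are at least $c$ apart in the metric $d_{gx}$. By the triangle inequality one of them, $\eta$, satisfies $D_{gx}(1,\eta)\geq c/2>1/(1+L)$. So for every large $s$ there is an $L$--path from $1$ to $\alpha^\eta_s$ through $gx$. It passes $gx$ by time $L(|gx|+1)$. Since $\eta$ is in the closure of $Z_k$, we can choose $s$, and a point $z$ on a $k$--good ray, so that $D_1(\alpha^\eta_s,z)$ is as small as we wish. By Lemma~\ref{lem:divert}, $gx$ then lies on a $(2L+1)$--path from $1$ to $z$. Hence $gx$ is within $k$ of $Y_k$.

\emph{The set $Y_k$ is hyperbolic.}
This is essentially the argument of Cordes and Hume \cite{CH}. Let $x$ and $y$ lie on $k$--good rays $\alpha$ and $\alpha'$. Apply Lemma~\ref{lem:split} to a geodesic from $x$ to $y$, with $z=1$ and $L_1=L_2=3$. We get $3$--paths from $1$ to $x$ and to $y$ that share an initial geodesic segment. This segment ends on the geodesic from $x$ to $y$, so its length is at least $(x\cdot y)_1$. It lies within $k$ of both rays. Hence $d(\alpha_r,\alpha'_r)\le4k$ for all $r\le(x\cdot y)_1$.

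Now let $z$ lie on a third $k$--good ray, and put $r:=\min\{(x\cdot z)_1,(z\cdot y)_1\}$. Then $d(\alpha_r,\alpha'_r)\le8k$ and $r\le\min\{|x|,|y|\}$, so $(x\cdot y)_1\geq r-4k$. Gromov's inequality at one basepoint implies it at every basepoint, with twice the constant. So $Y_k$, with the restricted metric, satisfies the four point condition.

Every four elements of $G$ can be translated to within $k$ of $Y_k$. Thus $G$ satisfies the four point condition as well, and it is hyperbolic.
\end{proof}

\section{Visual metrics}\label{sec:visual}

We first compute the transit metric in the hyperbolic case.

\begin{proposition}
If $X$ is $\delta$--hyperbolic, then for all $x,y\in X$:
\[
\frac{(x\cdot y)_o}{92(1+\delta)}\le\Lambda_o(x,y)\le\max\{1,2(x\cdot y)_o\}.
\]
Hence $\tb X$ is the Gromov boundary, and $d_o(\zeta,\eta)$ is comparable to $1/(1+(\zeta\cdot\eta)_o)$.
\end{proposition}

\begin{proof}
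Gou\"ezel and Shchur \cite{GoS} prove that a $(K,C)$--quasi-geodesic is within Hausdorff distance $92K^2(C+\delta)$ of a geodesic with the same endpoints. If $\gamma$ is an $L$--path, then $t\mapsto\gamma_{t\sqrt L}$ is a $(\sqrt L,1)$--quasi-geodesic. So if $\gamma$ joins $x$ to $y$ through $o$, then $(x\cdot y)_o\le d(o,[x,y])\le92L(1+\delta)$. The upper bound is Lemma~\ref{lem:est}(1).
\end{proof}

Could a different construction recover the visual metrics themselves? A \emph{stratum} of $\cb G$ is the set of limits of $\mu$--Morse geodesic rays based at $1$, for some fixed $\mu$. By \cite{CH} each stratum has a \emph{visual metric}, one comparable to $e^{-\epsilon(\zeta\cdot\eta)_1}$ for some $\epsilon>0$.

Recall that a homeomorphism is \emph{quasisymmetric} if there is a homeomorphism $\omega$ of $[0,\infty)$ such that whenever a triple has ratio $d(z_1,z_2)/d(z_1,z_3)=u$, its image has ratio at most $\omega(u)$. An action is \emph{uniformly quasi-M\"obius} if the same holds, with one $\omega$ for all group elements, for the cross-ratio
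\[
[z_1,z_2,z_3,z_4]:=\frac{d(z_1,z_2)\,d(z_3,z_4)}{d(z_1,z_3)\,d(z_2,z_4)}.
\]

\begin{theorem}\label{thm:novisual}
There are a finitely generated group $G$, an automorphism $\Phi$ of $G$, and a stratum $S\subset\cb G$ such that the following hold for every metric $d_*$ on $\cb G$ that induces $\fq$.
\begin{enumerate}
\item If $d_*|_S$ is bi-H\"older equivalent to a visual metric, then $\cb\Phi$ is not bi-H\"older.
\item If $d_*|_S$ is quasisymmetrically equivalent to a visual metric, then $\cb\Phi$ is not quasisymmetric.
\item The action of $G$ on $(\cb G,d_*)$ is not uniformly quasi-M\"obius.
\end{enumerate}
\end{theorem}

The isometry group of a hyperbolic space acts on its boundary by uniformly quasi-M\"obius maps, so we have:

\begin{corollary}
For this group, $(\cb G,\fq)$ has no equivariant topological embedding into the Gromov boundary of a hyperbolic space on which $G$ acts by isometries.
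\end{corollary}

The group is a small cancellation group in which long relators provide shortcuts, as in an example of Cashen and Mackay recorded in \cite{IM}. The new ingredient is an automorphism that makes these shortcuts less and less efficient. We need two facts about the Cayley graph of a $C'(1/6)$ presentation on finitely many generators.
\begin{itemize}
\item The cycles labelled by relators are isometrically embedded and convex \cite[Lemma~2.15]{GrS}.
\item Suppose $\rho$ is sublinear, and a geodesic shares at most $\rho(r)$ edges with each relator cycle of length at most $r$. Then the geodesic is contracting, with contraction function depending only on $\rho$ \cite[Section~1.2]{ACGH2}.
\end{itemize}

Let $\psi$ be the automorphism $e\mapsto ef$, $f\mapsto e$ of the free group on $e$ and $f$. For $n\in\mathbb Z$, let $w_n=w_n(e,f)$ be the reduced word for $\psi^n(e)$, and let $\ell_n$ be its length. The abelianization of $w_n$ is the pair of Fibonacci numbers $(F_{n+1},F_n)$, and $w_{n+1}=w_nw_{n-1}$ in the free group. By induction in both directions, $\ell_n=|F_{n+1}|+|F_n|$. Consequently no letter occurs in $w_n$ with both signs, so powers of $w_n$ are reduced. Also $\ell_n\geq\max\{1,|n|\}$, and $|n|/\ell_n\to0$ as $|n|\to\infty$. The vectors $(F_{n+1},F_n)$ are primitive and distinct, so for $k\geq1$ the word $w_n^k$ determines $n$ and $k$.

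Take generators $a,b,c,t$, and $e_i,f_i$ for $1\le i\le13$. For $n\in\mathbb Z$ and $s\geq1$, put
\[
u_{n,s}:=(c^sab^n)^s,\qquad r_{n,s}:=u_{n,s}\prod_{i=1}^{13}w_n(e_i,f_i)^{3s^2}.
\]
Let $G$ be the group with these generators and the relators $r_{n,s}$.

Each relator consists of fourteen blocks, written in disjoint alphabets. Each block determines $(n,s)$ and has length at most $3s^2\ell_n$. If a subword of a cyclic word $r_{n,s}^{\pm1}$ changes alphabet twice, then it contains a whole block with a letter on each side. This determines the relator, the orientation, and the position, so the subword is not a piece. Thus pieces of $r_{n,s}$ have length at most $6s^2\ell_n$. Since $|r_{n,s}|>39s^2\ell_n$, the presentation is $C'(1/6)$.

The automorphism of the free group that sends $a\mapsto ab$, fixes $b$, $c$, and $t$, and acts by $\psi$ on each pair $e_i,f_i$ takes $r_{n,s}$ to $r_{n+1,s}$. It therefore induces an automorphism $\Phi$ of $G$. We also write $\Phi$ for the induced map of $\cb G$.

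The words $c^s$ and $u_{n,s}$ are shorter than half of a relator containing them, so they are geodesic. The letter $t$ occurs in no relator, so every $t$--edge separates the Cayley graph. The following words therefore label geodesic rays:
\[
\zeta:=c^\infty,\quad \zeta^-:=c^{-\infty},\quad \tau^\pm:=t^{\pm\infty},\quad \xi_j:=c^jt^\infty,\quad \eta_{n,s}:=u_{n,s}t^\infty.
\]
All of them are contracting. Indeed, the first two share at most $s$ edges with a cycle labelled $r_{n,s}$, and each of the others has bounded intersection with relator cycles. The map $\Phi$ fixes $\zeta$ and every $\xi_j$, and $\Phi\eta_{n,s}=\eta_{n+1,s}$.

\begin{lemma}\label{lem:example}
\leavevmode
\begin{enumerate}
\item As $s\to\infty$, we have $c^s\tau^\pm\to\zeta$ and $c^{-s}\tau^+\to\zeta^-$.
\item $\liminf_s d_1(\zeta,\eta_{0,s})\geq1/42$ and $\liminf_s d_1(\zeta^-,c^{-s}\eta_{0,s})\geq1/2$.
\item The points $\zeta$, $\xi_j$, and $\eta_{k,k!}$, for $j,k\geq1$, lie in a single stratum $S$.
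\end{enumerate}
\end{lemma}

\begin{proof}
(1) A path from $1$ to $c^st^{\pm k}$ passes through $c^s$. Truncating paths there shows $d_1(\zeta,c^s\tau^\pm)\le D_1(\zeta,c^s)$, which tends to zero. The same argument applies to $\zeta^-$.

(2) The cycle based at $1$ and labelled $r_{0,s}$ has length at most $41s^2$. The vertices $c^s$ and $u_{0,s}$ divide it into an arc of length $s^2$ and an arc through $1$. Since the cycle is isometrically embedded, the second arc is a $41$--path. It remains one when we append the ray labelled $t^\infty$ at $u_{0,s}$. So $D_1(c^s,\eta_{0,s})\geq1/42$, and the first inequality follows because $c^s\to\zeta$.

The geodesic ray labelled $u_{0,s}t^\infty$ and starting at $c^{-s}$ passes through $1$. So $D_1(c^{-s},c^{-s}\eta_{0,s})=1/2$, which gives the second inequality.

(3) By convexity, a geodesic meets a relator cycle in a path. So we must bound the common subwords of our rays with $r_{n,s}^{\pm1}$. For $\zeta$ and $\xi_j$ the bound is $s$.

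A common subword of $u_{k,k!}t^\infty$ and $r_{n,s}^{\pm1}$ is a subword of $u_{n,s}^{\pm1}$. If $(n,s)\neq(k,k!)$, it contains at most one letter $a^{\pm1}$, because $a^{-1}$ does not occur in $u_{k,k!}$ and the word between two consecutive $a$'s determines $(n,s)$. Its length is then at most $2(|n|+s)+1$. The ratio of this bound to $|r_{n,s}|$ tends to zero as $|n|+s\to\infty$. If $(n,s)=(k,k!)$, then its length is at most $|u_{n,s}|\le(k+2)|r_{n,s}|/(39\ell_k)$, and $(k+2)/\ell_k\to0$.

So a single sublinear function bounds the intersections of all these rays with relator cycles. The rays are therefore uniformly contracting, and hence uniformly Morse.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:novisual}]
Write $\|\eta\|:=d_*(\zeta,\eta)$. Suppose that (1) or (2) fails. We claim that there are positive constants $C$, $\epsilon$, $p$, and $r_0$ such that:
\begin{align}
\|\eta_{k,k!}\|&\le Ce^{-\epsilon k!}&&\text{for all }k\geq1,\label{eq:a}\\
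\|\Phi^{-1}\eta\|&\le C\|\eta\|^p&&\text{whenever }\|\eta\|\le r_0.\label{eq:b}
\end{align}
Observe that $(\zeta\cdot\xi_j)_1=j$ and $(\zeta\cdot\eta_{k,s})_1\geq s$. If (1) fails, the claim is immediate.

Suppose (2) fails. Since $d_*|_S$ is quasisymmetrically equivalent to a visual metric, there are $H$ and $m$ such that, for all $j$ and $k$,
\[
\|\xi_j\|\le H\|\xi_{j+1}\|,\qquad\|\xi_{j+m}\|\le\tfrac12\|\xi_j\|,\qquad\|\eta_{k,k!}\|\le H\|\xi_{k!}\|.
\]
The last two inequalities give \eqref{eq:a}. If $0<\|\eta\|\le\|\xi_1\|$, take the largest $j$ with $\|\eta\|\le\|\xi_j\|$. The map $\Phi^{-1}$ is quasisymmetric, with distortion function $\omega$, say, and it fixes $\zeta$ and $\xi_j$. So
\[
\|\Phi^{-1}\eta\|\le\omega(1)\|\xi_j\|\le\omega(1)H\|\xi_{j+1}\|\le\omega(1)H\|\eta\|,
\]
which gives \eqref{eq:b}.

For $\eta\neq\zeta$ put $h(\eta):=\max\{1,-\log\|\eta\|\}$. By \eqref{eq:b} there is a $B$ such that $h(\eta)\le Bh(\Phi^{-1}\eta)$ for all $\eta\neq\zeta$. Hence $h(\eta_{k,k!})\le B^kh(\eta_{0,k!})$. The metrics $d_*$ and $d_1$ induce the same topology, so Lemma~\ref{lem:example}(2) shows that $h(\eta_{0,k!})$ is bounded. Thus $h(\eta_{k,k!})$ grows at most exponentially in $k$, contradicting \eqref{eq:a}. This proves (1) and (2).

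For (3), put $\eta_s:=\eta_{0,s}$ and $\eta_s':=c^{-s}\eta_s$. The element $c^s$ takes the quadruple $(\tau^+,\tau^-,c^{-s}\tau^+,\eta'_s)$ to $(c^s\tau^+,c^s\tau^-,\tau^+,\eta_s)$, and $c^{-s}$ takes it back. The cross-ratio of the second quadruple is at most
\[
\frac{d_*(c^s\tau^+,c^s\tau^-)}{d_*(c^s\tau^+,\tau^+)}\left(1+\frac{d_*(\tau^+,c^s\tau^-)}{d_*(c^s\tau^-,\eta_s)}\right).
\]
By Lemma~\ref{lem:example}, the first factor tends to zero and the second is bounded for large $s$. The reciprocal of the cross-ratio of the first quadruple is at most
\[
\frac{d_*(\tau^+,c^{-s}\tau^+)}{d_*(\tau^+,\tau^-)}\left(1+\frac{d_*(\tau^-,c^{-s}\tau^+)}{d_*(c^{-s}\tau^+,\eta'_s)}\right),
\]
which is bounded for large $s$ by the same lemma. So the elements $c^{-s}$ take cross-ratios tending to zero to cross-ratios bounded away from zero. The action is not uniformly quasi-M\"obius.
\end{proof}

Our example is infinitely presented. We do not know whether parts (1) and (2) of Theorem~\ref{thm:novisual} can occur for a finitely presented group.

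\end{document}
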